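\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\eps}{\epsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Rs}{R^*}
\newcommand{\AR}{{\mathcal A}_R}
\newcommand{\AK}{{\mathcal A}_K}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\D}{{\mathcal G}}
\newcommand{\AMI}{\mathcal{AMI}}
\newcommand{\MMI}{\mathcal{MMI}}
\newcommand{\pl}{p\text{-}\!\lim}
\newcommand{\ql}{q\text{-}\!\lim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

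\begin{document}
\title[Affine semigroups of integral domains]{Actions of affine semigroups of integral domains and $\{x+f(y),xy\}$ patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergelson and Moreira proved an ultrafilter ergodic theorem, and a Khintchine-type theorem for the maps $x\mapsto x+u$ and $x\mapsto ux$, for actions of the affine semigroup of an integral domain whose non-zero ideals have finite index. We extend both results to all infinite integral domains and all multiplicative minimal idempotents. Moreover, the translation need not be related to the dilation: for a multiplicatively syndetic set of $u$, one may use $x\mapsto x+v$ for all but boundedly many $v$. For Krull domains we determine exactly the ultrafilters along which the ergodic theorem holds. As an application, for any finite partition of $\Q$ and any function $f:\N\to\Q$, one cell contains many pairs $\{x+f(n),xn\}$. We also show that the corresponding triple intersections can all be empty, and we disprove two conjectures of Bergelson and Moreira.
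\end{abstract}
\maketitle

\section{Introduction}
Hindman's conjecture that every finite coloring of $\N=\{1,2,\dots\}$ admits a monochromatic quadruple $\{x,y,x+y,xy\}$ has motivated much of the work on the joint behavior of addition and multiplication. Bergelson and Moreira \cite{BM17} brought ergodic theory to this subject by proving a mean ergodic theorem for the affine group of a countable field. In \cite{BM18} they used ultrafilters to treat the non-amenable affine semigroups of certain rings. We begin by recalling their result.

Let $R$ be an infinite integral domain with field of fractions $K$, and let $\Rs=R\setminus\{0\}$. The \emph{affine semigroup} $\AR$ is generated by the maps $A_v:x\mapsto x+v$ and $M_u:x\mapsto ux$, where $v\in R$ and $u\in\Rs$. We keep the same symbols for the transformations or operators by which these maps act. Given a measure preserving action of $\AR$ on a probability space $(\Omega,\mu)$, a measurable set $B$ and a function $f:\Rs\to R$, put
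$$R_f(B,\eps):=\big\{u\in\Rs:\mu\big(A_{f(u)}^{-1}B\cap M_u^{-1}B\big)>\mu(B)^2-\eps\big\}.$$
For an isometric anti-representation of $\AR$, let $V_A$ and $V_M$ be the orthogonal projections onto the vectors with pre-compact orbit under the $A_v$ and under the $M_u$, respectively.

Let $\AMI$ and $\MMI$ be the sets of minimal idempotents of $(\beta R,+)$ and $(\beta\Rs,\cdot)$, and let $\D=\overline{\AMI}\cap\MMI$. A set is $DC$ if it belongs to some $p\in\D$, and $DC^*$ if it belongs to all of them. Replacing $\D$ by $\MMI$ defines \emph{multiplicatively central} and \emph{multiplicatively central$^*$} sets.

\begin{theorem}[{\cite[Theorems 1.7, 5.1 and 5.14]{BM18}}]\label{thm_BM}
Assume that $R$ is countable and that its non-zero ideals have finite index. For every $p\in\D$ and all vectors $\phi,\psi$ in an isometric anti-representation of $\AR$,
\begin{equation}\label{eq_BM}
\pl_u\langle A_u\phi,M_u\psi\rangle=\langle V_A\phi,V_M\psi\rangle.
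\end{equation}
Consequently, for $f(u)=u$, any finite intersection of sets $R_f(B,\eps)$ is $DC^*$.
\end{theorem}

The combinatorial side of the subject has advanced greatly since then. Moreira \cite{Moreira} found monochromatic triples $\{x,x+y,xy\}$ in $\N$, together with polynomial variants. Bowen and Sabok \cite{BS} and Alweiss \cite{Alweiss} settled Hindman's conjectures over $\Q$, and a proof over $\N$ is given in the preprint \cite{OpenAI}. Richter \cite{Richter} and Richter and Tsinas \cite{RT} obtained density theorems in $\N$ for polynomial patterns such as $\{x+f(y),xy\}$. For general measure preserving actions, the closest later work we know of is that of Kousek \cite{Kousek}. He extended the theorem of \cite{BM17} to translations $A_{f(u)}$, where $R$ is a field and $f$ is a non-constant polynomial, of degree less than the characteristic if that is positive.

The proofs in \cite{BM17,BM18,Kousek} rely on additive averaging or additive recurrence in the variable $u$. This is the source of their hypotheses on $R$, $p$ and $f$. Our main result shows that no relation between the translation and the dilation is needed.

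\begin{theorem}\label{thm_khintchine}
Let $R$ be any infinite integral domain, let $\AR$ act by measure preserving maps on a probability space $(\Omega,\mu)$, let $B$ be measurable and let $\eps>0$. There are a multiplicatively central$^*$ set $S\subset\Rs$ and a finite set $L\subset K^2$ such that
$$\mu\big(A_v^{-1}B\cap M_u^{-1}B\big)>\mu(B)^2-\eps$$
for every $u\in S$ and every $v\in R$ outside $L(u):=\{\alpha+\beta/u:(\alpha,\beta)\in L\}$. If $R$ is not a field, the finite set $L(u)$ can be taken independent of $u$.
\end{theorem}

Call $f:\Rs\to R$ \emph{non-degenerate} if none of the sets $\{u:f(u)=\alpha+\beta/u\}$, with $\alpha,\beta\in K$, is multiplicatively central. Every non-constant polynomial is non-degenerate. If $R$ is not a field, so is every finite-to-one function (see Lemmas \ref{lemma_negligible} and \ref{lemma_idempotent}). Since the multiplicatively central$^*$ sets form a filter, we obtain at once the following.

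\begin{corollary}\label{cor_intersection}
Let $R$ be any infinite integral domain and let $\eps>0$. For $i=1,\dots,t$, let $f_i$ be non-degenerate and let $B_i$ be a measurable set in a measure preserving action of $\AR$. Then
$$R_{f_1}(B_1,\eps)\cap\dots\cap R_{f_t}(B_t,\eps)$$
is multiplicatively central$^*$, and hence multiplicatively syndetic.
\end{corollary}

\begin{remark}
This covers rings such as $\Z[x]$, $\Q[x]$ and the ring of all algebraic integers, to which Theorem \ref{thm_BM} does not apply. It is also stronger when $R=\Z$ and $f_i(u)=u$. Indeed, $DC$ sets are additively piecewise syndetic, so the complement of a sufficiently sparse multiplicatively thick set is $DC^*$ without being multiplicatively syndetic.
\end{remark}

Theorem \ref{thm_khintchine} follows from an asymptotic formula for $\langle A_v\phi,M_u\psi\rangle$ in two variables (Theorem \ref{thm_main}). The formula implies that \eqref{eq_BM} holds for every $p\in\MMI$. For fields, Dedekind domains and unique factorization domains it gives a complete answer: \eqref{eq_BM} holds along an ultrafilter if and only if it holds whenever the translations act trivially (Theorem \ref{thm_ultra}). The method also yields a mean ergodic theorem, although $\AR$ need not be amenable.

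\begin{theorem}\label{thm_mean}
Let $R$ be a countably infinite integral domain, let $f\in R[x]$ be non-constant and let $(F_N)$ be a F\o lner sequence in $(\Rs,\cdot)$. For every vector $\phi$ in an isometric anti-representation of $\AR$,
$$\lim_{N\to\infty}\frac1{|F_N|}\sum_{u\in F_N}M_u^*A_{f(u)}\phi=P\phi$$
in norm, where $P$ is the orthogonal projection onto the $\AR$-invariant vectors.
\end{theorem}

In \cite{BM17,Kousek} the ring is a field and $(F_N)$ must be a \emph{double} F\o lner sequence, that is, F\o lner for both operations. Theorem \ref{thm_mean} also removes the restriction on the degree, which answers the questions at the end of \cite[Section 3]{Kousek}.

The exceptional values of $v$ in Theorem \ref{thm_khintchine} do occur. For colorings, however, they can be eliminated.

\begin{theorem}\label{thm_coloring}
Let $R$ be a countably infinite integral domain and let $c$ be a finite coloring of $K$. There are infinitely many $u\in\Rs$ such that, for every $v\in K$, the equation $c(x+v)=c(xu)$ has infinitely many solutions $x\in K$. If $R=\Z$, one can take $u\in\N$.
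\end{theorem}

Thus, for an \emph{arbitrary} function $f:\N\to\Q$, every finite coloring of $\Q$ has many monochromatic pairs $\{x+f(n),xn\}$. Examples are $\{x+2^n,xn\}$ and $\{x+n!,xn\}$. The case $f(n)=n$ is part of \cite[Theorem 1.9]{BM18}.

Finally, we rule out some further extensions which have been proposed. The sets $B\cap A_u^{-1}B\cap M_u^{-1}B$ can all be empty when $\mu(B)>0$ (Theorem \ref{thm_triple}). This answers a question of \cite[Section 6.4]{BM17} and disproves \cite[Conjecture 1.17]{Kousek}. There is also a $DC$ subset of $\N$, of density $1/2$, with no pair $\{x+y,xy\}$ (Theorem \ref{thm_DC}). This disproves \cite[Conjectures 6.4 and 6.5]{BM18}.

Sections \ref{sec_prelim} and \ref{sec_ultra} contain preparatory material on negligible sets and ultrafilters. In Section \ref{sec_field} we prove the two estimates on which everything rests, one for singular and one for absolutely continuous additive spectrum. The main theorems are proved in Section \ref{sec_main}, and the counterexamples are given in Section \ref{sec_examples}.

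\section{Preliminaries: anti-representations, invariant means, negligible sets}\label{sec_prelim}
Throughout, $R$ is an infinite integral domain and $K$ is its field of fractions. An \emph{isometric anti-representation} of $\AR$ is a family $(U_g)_{g\in\AR}$ of linear isometries of a complex Hilbert space with $U_gU_h=U_{hg}$. A measure preserving action $(T_g)$ gives one by $U_g\phi=\phi\circ T_g$. The operators $A_v$ are unitary, and
\begin{equation}\label{eq_distr}
A_vM_u=M_uA_{uv}.
\end{equation}

A vector is \emph{compact} for a semigroup of isometries if its orbit is pre-compact. For a commutative semigroup of unitary operators, the compact vectors form the closed span of the joint eigenvectors. A unitary representation of $K^*$ is \emph{weakly mixing} if it has no eigenvector. Its restriction to $\Rs$ then has no non-zero compact vector.

By an \emph{invariant mean on $\Rs$} we mean a finitely additive probability $m$, defined on all subsets of $K$, such that $m(\Rs)=1$ and $m(uE)=m(E)$ for all $u\in K^*$. Such means exist because $(\Rs,\cdot)$ is commutative, and they vanish on finite sets.

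\begin{definition}
A subset of $\Rs$ is \emph{negligible} (in $R$) if it is covered by finitely many sets of the following two kinds:
\begin{enumerate}
\item $\Rs\setminus bR$, where $b\in\Rs$;
\item $\{u\in\Rs:|\langle\pi_u\eta,\eta'\rangle|\geq\eps\}$, where $\eps>0$ and $\eta,\eta'$ are vectors in a weakly mixing unitary representation $\pi$ of $K^*$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma_negligible}\
\begin{enumerate}
\item Finite subsets of $\Rs$ are negligible.
\item Every invariant mean on $\Rs$ vanishes on negligible sets.
\item If $R$ is not a field, $\alpha\in K$ and $\beta\in K^*$, then $\{u\in\Rs:\alpha+\beta/u\in R\}$ is negligible.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), use the regular representation of the infinite group $K^*$.

For (2), note that $m(b\Rs)=1$. If $\pi$ is weakly mixing, then $\pi\otimes\bar\pi$ has no non-zero invariant vector. The weak average of $\pi_u\eta\otimes\overline{\pi_u\eta}$ with respect to $m$ is invariant, so $\int|\langle\pi_u\eta,\eta'\rangle|^2\,dm(u)=0$.

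For (3), choose $d\in\Rs$ with $d\alpha,d\beta\in R$, and a non-unit $t\in\Rs$. If $\alpha+\beta/u\in R$, then $u$ divides $d\beta$, and so $u\notin td\beta R$.
\end{proof}

The next lemma is needed only for Theorem \ref{thm_coloring}. Related configurations of quotients of sums are studied in \cite{DLMRV}.

\begin{lemma}\label{lemma_ratios}
Let $Z\subset K^*$ be negligible in $K$ and let $n\geq3$. There are distinct $s_1,\dots,s_n\in R$ such that
$$\frac{s_k-s_j}{s_j-s_i}\in\Rs\setminus Z\qquad\text{whenever }i<j<k.$$
\end{lemma}
\begin{proof}
Let $m$ be an invariant mean on $\Rs$. Give $K^n$ the iterated mean $\int\cdots\int dm(d_n)\cdots dm(d_1)$, and put $s_j=d_1+\dots+d_j$. Let $m_r$ be the distribution of $s_r$. It is invariant under dilations, because each variable can be dilated. Also $m_r(R)=1$ and $m_r(\{0\})=0$. So $m_r$ is an invariant mean on both $\Rs$ and $K^*$, and $m_r(\Rs\setminus Z)=1$ by Lemma \ref{lemma_negligible}.

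Fix $i<j<k$. The event $s_j-s_i\neq0$ has mean $1$. For fixed $d_1,\dots,d_j$ with $t=s_j-s_i\neq0$, the event $s_k-s_j\in t(\Rs\setminus Z)$ has mean $m_{k-j}(t(\Rs\setminus Z))=1$ in the remaining variables. Thus each of the finitely many required conditions has mean $1$, and so does their conjunction.
\end{proof}

\section{Two lemmas involving ultrafilters}\label{sec_ultra}
We refer to \cite{HS} for background. The product in $\beta\Rs$ is $pq=\pl_u\ql_w uw$. An idempotent $p$ is minimal if for every $q$ there is $r$ with $rqp=p$. Every non-empty closed subset of $\beta\Rs$ which is invariant under multiplication by $\Rs$ contains a minimal idempotent. In particular, thick sets are central. It follows that a multiplicatively central$^*$ set $S$ is multiplicatively syndetic, meaning that finitely many of the sets $S/b$, $b\in\Rs$, cover $\Rs$.

Limits of operators along ultrafilters are taken in the weak operator topology. We will consider two properties of an ultrafilter $p\in\beta\Rs$:
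\begin{itemize}
\item[(M)] for every isometric representation $(M_u)$ of $(\Rs,\cdot)$, the limit $\pl_uM_u$ is the orthogonal projection onto the compact vectors;
\item[(I)] $b\Rs\in p$ for every $b\in\Rs$.
\end{itemize}
That minimal idempotents satisfy (M) is known \cite[Corollary 4.6]{Bergelson03}. We include the proof to show that it needs no countability assumption.

\begin{lemma}\label{lemma_idempotent}
Every $p\in\MMI$ satisfies {\rm(M)} and {\rm(I)}. An ultrafilter satisfying {\rm(M)} and {\rm(I)} contains no negligible set.
\end{lemma}
\begin{proof}
Write $M_q=\ql_uM_u$, so that $M_{rq}=M_rM_q$. Then $M_p$ is an idempotent contraction, hence an orthogonal projection. If $\phi$ is compact, $M_u\phi$ converges in norm along $p$. So $\|M_p\phi\|=\|\phi\|$ and $M_p\phi=\phi$.

Conversely, let $M_p\phi=\phi$. Given $q$, choose $r$ with $rqp=p$. Then $\phi=M_rM_q\phi$, so $\|M_q\phi\|=\|\phi\|$, and $M_u\phi$ converges in norm along $q$. As $q$ is arbitrary, $\phi$ is compact. This proves (M).

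Given $b\in\Rs$ we can write $p=rbp$, which gives (I). The last assertion is immediate from the definitions.
\end{proof}

For an ultrafilter $q$ on a set $X$, define ultrafilters $q^{\otimes n}$ on $X^n$ by $q^{\otimes1}=q$ and
$$Y\in q^{\otimes n}\iff\big\{x:\{y:(x,y)\in Y\}\in q^{\otimes(n-1)}\big\}\in q.$$
Limits along $q^{\otimes n}$ are iterated limits along $q$.

\begin{lemma}\label{lemma_sections}
Let $Y\in q^{\otimes n}$. Assume that every section of $Y$ obtained by fixing all coordinates but one either equals $X$ or does not belong to $q$. Then $Y=X^n$.
\end{lemma}
\begin{proof}
The case $n=1$ is clear. By induction, the set of $x$ with $\{x\}\times X^{n-1}\subset Y$ belongs to $q$. So every section of $Y$ in the first coordinate belongs to $q$, and therefore equals $X$.
\end{proof}

\section{Matrix coefficients of the affine group of a field}\label{sec_field}
Let $(U_g)$ be a unitary anti-representation of $\AK$. Let $\widehat K$ be the compact group of additive homomorphisms $\xi:K\to\mathbb R/\Z$, and let $\lambda$ be its Haar measure, which has no atoms. The group $K^*$ acts on $\widehat K$ by the automorphisms $(u\xi)(v)=\xi(uv)$. All measures on $\widehat K$ below are finite Radon measures.

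The spectral measure $\sigma_\phi$ of a vector $\phi$ is defined by
$$\langle A_v\phi,\phi\rangle=\int_{\widehat K}e^{2\pi i\xi(v)}\,d\sigma_\phi(\xi)\qquad(v\in K).$$
By \eqref{eq_distr},
\begin{equation}\label{eq_spectral}
\sigma_{A_v\phi}=\sigma_\phi,\qquad\sigma_{M_u\phi}=u_*\sigma_\phi.
\end{equation}
The Hilbert space splits orthogonally as
\begin{equation}\label{eq_split}
\HH_0\oplus\HH_s\oplus\HH_a,
\end{equation}
where $\sigma_\phi$ is a multiple of $\delta_0$ on $\HH_0$, is singular to $\delta_0+\lambda$ on $\HH_s$, and is absolutely continuous with respect to $\lambda$ on $\HH_a$. By \eqref{eq_spectral}, each summand is $\AK$-invariant. The translations act trivially on $\HH_0$.

\subsection{Dealing with singular spectrum}
Here we compare spectral measures through their Hellinger integral, a device which goes back to Kakutani \cite{Kakutani}. The resulting bound does not depend on the translation.

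\begin{proposition}\label{prop_singular}
There are a weakly mixing unitary representation $\pi$ of $K^*$ on a Hilbert space $\LL$ and a (non-linear) map $J:\HH_s\to\LL$ such that, for all $\phi,\psi\in\HH_s$, $v\in K$ and $u\in K^*$,
$$J(A_v\phi)=J\phi,\qquad J(M_u\phi)=\pi_uJ\phi,\qquad|\langle\phi,\psi\rangle|\leq\langle J\phi,J\psi\rangle.$$
\end{proposition}
\begin{proof}
Let $\LL$ consist of the symbols $F\sqrt\nu$, where $\nu$ is a positive measure singular to $\delta_0+\lambda$ and $F\in L^2(\nu)$. When $\nu\ll\nu'$ we identify $F\sqrt\nu$ with $F(d\nu/d\nu')^{1/2}\sqrt{\nu'}$. Any countably many elements of $\LL$ lie in a single $L^2(\nu)$, so $\LL$ is a Hilbert space. Each $\eta=F\sqrt\nu$ determines the measure $|\eta|^2=|F|^2\nu$. Put
$$\pi_u(F\sqrt\nu)=(F\circ u^{-1})\sqrt{u_*\nu},\qquad J\phi=\sqrt{\sigma_\phi}.$$
Then $\pi$ is a unitary representation, and the two identities follow from \eqref{eq_spectral}.

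Let $\sigma_{\phi,\psi}$ be the complex spectral measure of the pair $\phi,\psi$, and let $\nu=\sigma_\phi+\sigma_\psi$. The $2\times2$ matrix of spectral densities is positive semi-definite $\nu$-almost everywhere. Hence
$$|\langle\phi,\psi\rangle|\leq\int\Big|\frac{d\sigma_{\phi,\psi}}{d\nu}\Big|\,d\nu\leq\int\Big(\frac{d\sigma_\phi}{d\nu}\,\frac{d\sigma_\psi}{d\nu}\Big)^{1/2}d\nu=\langle J\phi,J\psi\rangle.$$

Finally, suppose that every $\pi_u\eta$ is a scalar multiple of $\eta$. Then the measure $|\eta|^2$ is $K^*$-invariant, so its Fourier transform is constant on $K\setminus\{0\}$. It is therefore a linear combination of $\delta_0$ and $\lambda$. Being singular to both, it vanishes. So $\pi$ is weakly mixing.
\end{proof}

\subsection{Dealing with absolutely continuous spectrum}
By the Riemann--Lebesgue lemma, the translations are \emph{mixing} on $\HH_a$: all coefficients $\langle A_v\phi,\psi\rangle$ tend to $0$ as $v$ leaves the finite subsets of $K$. We show that this forces decay on the whole group, away from finitely many cosets of point stabilizers. The statement is in the spirit of the Howe--Moore theorem \cite{HM}.

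\begin{proposition}\label{prop_mixing}
Let $\rho$ be a unitary representation of $\AK$ in which the translations are mixing. For all vectors $\phi,\psi$ and every $\eps>0$, the set
$$\Gamma=\{g\in\AK:|\langle\rho(g)\phi,\psi\rangle|\geq\eps\}$$
is covered by finitely many sets of the form $\{g:g(x)=y\}$ with $x,y\in K$.
\end{proposition}
\begin{proof}
Give the map $x\mapsto ax+b$ the coordinates $(a,b)$. By a \emph{line} we mean a set $\{g:g(x)=y\}$ or a coset of the translation subgroup. The zero set in $\AK$ of an affine function of $(a,b)$ is empty, a line, or all of $\AK$. Inversion in $\AK$ maps lines to lines.

Suppose the conclusion fails. By mixing, $\Gamma$ meets each coset of the translation subgroup in a finite set. So $\Gamma$ is not covered by finitely many lines, and some ultrafilter $q$ on $\AK$ contains $\Gamma$ and no line. The operator $W=\ql_g\rho(g)$ is non-zero, and $W^*=\ql_g\rho(g^{-1})$. Fix a unit vector $\zeta$ with $\kappa:=\|W\zeta\|>0$.

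Let $k\geq2$. For each permutation $\tau$ of $\{1,\dots,k\}$, consider the word
$$w_\tau=h_1^{-1}g_{\tau(1)}h_2^{-1}g_{\tau(2)}\cdots h_k^{-1}g_{\tau(k)}$$
in the variables $(g_1,\dots,g_k,h_1,\dots,h_k)\in\AK^{2k}$. Write $\operatorname{Lim}$ for the limit along $q^{\otimes2k}$. Each variable occurs once in $w_\tau$, and multiplication of operators is separately weakly continuous. So we may take the limits one at a time, and we find
\begin{equation}\label{eq_word}
\operatorname{Lim}\rho(w_\tau)=(W^*W)^k\qquad\text{for every }\tau.
\end{equation}

We claim that
\begin{equation}\label{eq_orthogonal}
\operatorname{Lim}\langle\rho(w_\tau)\zeta,\rho(w_{\tau'})\zeta\rangle=0\qquad\text{if }\tau\neq\tau'.
\end{equation}
The two words have the same linear part, so $w_{\tau'}^{-1}w_\tau$ is a translation. By mixing, it suffices to show that for each $t\in K$ the set
$$Y_t=\big\{(g_1,\dots,g_k,h_1,\dots,h_k):w_\tau(0)=w_{\tau'}(t)\big\}$$
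does not belong to $q^{\otimes2k}$.

When the other variables are fixed, $w_\tau(0)-w_{\tau'}(t)$ is an affine function of the coordinates of $g_i$. The same is true for the coordinates of $h_i^{-1}$. Thus every section of $Y_t$ is empty, a line, or all of $\AK$. If $Y_t\in q^{\otimes2k}$, Lemma \ref{lemma_sections} gives $Y_t=\AK^{2k}$. Setting all variables equal to the identity then shows that $t=0$. Now choose $i,j$ such that $g_i$ stands to the left of $g_j$ in $w_\tau$ and to its right in $w_{\tau'}$. Take $g_i=A_1$ and $g_j=M_a$ with $a\neq0,1$, and let all other variables be the identity. Then $w_\tau(0)=1$ and $w_{\tau'}(0)=a$. This contradiction proves \eqref{eq_orthogonal}.

By Jensen's inequality for the positive operator $W^*W$, followed by \eqref{eq_word} and \eqref{eq_orthogonal},
$$\kappa^{2k}\leq\langle(W^*W)^k\zeta,\zeta\rangle\leq\operatorname{Lim}\Big\|\frac1{k!}\sum_\tau\rho(w_\tau)\zeta\Big\|=\frac1{\sqrt{k!}}.$$
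This is false for large $k$.
\end{proof}

The proposition also holds for a unitary anti-representation $(U_g)$, as one sees by taking $\rho(g)=U_g^*$.

\section{The ergodic theorem and sets of return times}\label{sec_main}
The following is our main ergodic result.

\begin{theorem}\label{thm_main}
Let $R$ be an infinite integral domain and let $(U_g)$ be an isometric anti-representation of $\AR$ on $\HH$. Then $V_A$ and $V_M$ commute, so that $V=V_AV_M$ is an orthogonal projection. For all $\phi,\psi\in\HH$ and $\eps>0$ there are a negligible set $Z\subset\Rs$ and a finite set $L\subset K^2$ such that
$$\big|\langle A_v\phi,M_u\psi\rangle-\langle V\phi,M_uV\psi\rangle\big|<\eps\qquad\text{for all }u\in\Rs\setminus Z,\ v\in R\setminus L(u).$$
If $R$ is not a field, one can take $L\subset K\times\{0\}$.
\end{theorem}

\subsection{Reduction to the field of fractions}
Let $\HH_\infty=\bigcap_{u\in\Rs}M_u\HH$ and let $\HH_*$ be its orthogonal complement. The space $\HH_\infty$ also appears in the proof of \cite[Lemma 5.11]{BM18}.

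\begin{lemma}\label{lemma_reduction}\
\begin{enumerate}
\item For $\phi\in\HH_*$ and $\eps>0$ there is $b\in\Rs$ such that $\|M_u^*A_v\phi\|<\eps$ for all $u\in b\Rs$ and $v\in R$.
\item The spaces $\HH_\infty$ and $\HH_*$ are $\AR$-invariant.
\item On $\HH_\infty$, the family $(U_g)$ extends to a unitary anti-representation of $\AK$.
\end{enumerate}
\end{lemma}
\begin{proof}
The projections $\Pi_u=M_uM_u^*$ onto the spaces $M_u\HH$ form a decreasing net when $\Rs$ is directed by divisibility. They therefore converge strongly to the projection onto $\HH_\infty$. By \eqref{eq_distr} we have $A_vM_u\HH=M_u\HH$, so $A_v$ commutes with $\Pi_u$. Hence $\|M_u^*A_v\phi\|=\|\Pi_uA_v\phi\|=\|\Pi_u\phi\|$, which gives (1).

Since $M_u$ is injective, $M_u\HH_\infty=\bigcap_wM_{uw}\HH=\HH_\infty$. Thus every $U_g$ maps $\HH_\infty$ onto itself and, being an isometry, maps $\HH_*$ into itself. This is (2).

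On $\HH_\infty$ define $M_{u/w}=M_uM_w^{-1}$ and $A_{v/w}=M_wA_vM_w^{-1}$ for $u,w\in\Rs$ and $v\in R$. By \eqref{eq_distr} we have $M_{wt}A_{vt}M_{wt}^{-1}=M_wA_vM_w^{-1}$ for $t\in\Rs$, so these operators are well defined. Passing to common denominators shows that they form representations of $K^*$ and $(K,+)$. The identity $M_uA_vM_u^{-1}=A_{v/u}$ holds for $v\in K$ and $u\in\Rs$ by definition, and hence for all $u\in K^*$. So \eqref{eq_distr} holds over $K$, which gives (3).
\end{proof}

Applying \eqref{eq_split} to $\HH_\infty$, we obtain an orthogonal decomposition into invariant subspaces
\begin{equation}\label{eq_four}
\HH=\HH_*\oplus\HH_0\oplus\HH_s\oplus\HH_a.
\end{equation}

\subsection{Proofs of the ergodic results}
\begin{proof}[Proof of Theorem \ref{thm_main}]
The projections onto the summands of \eqref{eq_four} commute with every $U_g$. They therefore preserve compact vectors, and so commute with $V_A$ and $V_M$. Since finite unions of negligible sets are negligible, we may treat each summand separately. By Lemma \ref{lemma_idempotent}, $V_M$ vanishes on any summand on which all the sets $\{u:|\langle\phi,M_u\psi\rangle|\geq\eps\}$ are negligible.

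On $\HH_*$, Lemma \ref{lemma_reduction} shows that $\sup_v|\langle A_v\phi,M_u\psi\rangle|<\eps$ for all $u$ in some set $b\Rs$. In particular $V_M=0$, and the estimate follows.

On $\HH_s$, Proposition \ref{prop_singular} gives $|\langle A_v\phi,M_u\psi\rangle|\leq\langle J\phi,\pi_uJ\psi\rangle$, which is less than $\eps$ for $u$ outside a negligible set. Again $V_M=0$, and the estimate follows.

On $\HH_0$ the operators $A_v$ and $V_A$ are the identity, so $V=V_M$. The difference to be estimated is $\langle\phi-V\phi,M_u(\psi-V\psi)\rangle$. This is a matrix coefficient of a weakly mixing representation of $K^*$, so it is small outside a negligible set.

On $\HH_a$ the translations are mixing. As $R$ is infinite, $(A_v)_{v\in R}$ has no eigenvector there, and $V_A=0$. We have $\langle A_v\phi,M_u\psi\rangle=\langle U_g\phi,\psi\rangle$ with $g(x)=x/u+v$. The condition $g(-\beta)=\alpha$ says that $v=\alpha+\beta/u$, so Proposition \ref{prop_mixing} provides $L$.

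If $R$ is not a field, Lemma \ref{lemma_negligible}(3) allows us to delete from $L$ every pair with $\beta\neq0$, at the cost of enlarging $Z$.
\end{proof}

We now describe the ultrafilters along which \eqref{eq_BM} holds. Recall that Krull domains include fields, Dedekind domains and unique factorization domains.

\begin{theorem}\label{thm_ultra}
Let $p\in\beta\Rs$ and let $f:\Rs\to R$ be any function. Consider the conditions
\begin{itemize}
\item[(F)] $\{u:f(u)=\alpha+\beta/u\}\notin p$ for all $\alpha,\beta\in K$;
\item[(E)] $\pl_u\langle A_{f(u)}\phi,M_u\psi\rangle=\langle V_A\phi,V_M\psi\rangle$ for all vectors $\phi,\psi$ in every isometric anti-representation of $\AR$.
\end{itemize}
Then {\rm(M)}, {\rm(I)} and {\rm(F)} together imply {\rm(E)}, and {\rm(E)} implies {\rm(M)} and {\rm(F)}. In particular, {\rm(E)} and {\rm(F)} are equivalent for $p\in\MMI$. If $R$ is a Krull domain, then {\rm(E)} holds if and only if {\rm(M)} and {\rm(F)} hold.
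\end{theorem}
\begin{proof}
Assume (M), (I) and (F). By Lemma \ref{lemma_idempotent} and Theorem \ref{thm_main},
$$\pl_u\langle A_{f(u)}\phi,M_u\psi\rangle=\pl_u\langle V\phi,M_uV\psi\rangle=\langle V\phi,V\psi\rangle=\langle V_A\phi,V_M\psi\rangle.$$

Assume (E). Letting the translations act trivially gives (M). For (F), take $U_g\phi=\phi\circ g$ on $\ell^2(K)$. Here $V_A=0$, while $\langle A_v1_{\{\alpha\}},M_u1_{\{-\beta\}}\rangle=1$ when $v=\alpha+\beta/u$.

It remains to see that (M) implies (I) in a Krull domain. There $\Rs\setminus bR$ is a finite union of sets $\{u\in\Rs:\nu(u)=j\}$, where $\nu:K^*\to\Z$ is a non-trivial discrete valuation. Let $u$ act on $\ell^2(\Z)$ as the shift by $\nu(u)$. This representation has no non-zero compact vector, and the indicator of $\{u:\nu(u)=j\}$ is one of its coefficients. By (M), that set is not in $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_khintchine}]
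Apply Theorem \ref{thm_main} in $L^2(\mu)$ with $\phi=\psi=1_B$ and with $\eps/2$ in place of $\eps$. Put $\chi=V1_B$ and
\begin{equation}\label{eq_S}
S=\big\{u\in\Rs\setminus Z:\|M_u\chi-\chi\|<\eps/2\big\}.
\end{equation}
The vector $\chi$ is multiplicatively compact. So, along any $p\in\MMI$, the vectors $M_u\chi$ converge to $\chi$ weakly, and hence in norm. Also $Z\notin p$. Thus $S$ is multiplicatively central$^*$.

Since $V1=1$, we have $1\geq\|\chi\|\geq\langle\chi,1\rangle=\mu(B)$. For $u\in S$ and $v\in R\setminus L(u)$ it follows that
\[\mu\big(A_v^{-1}B\cap M_u^{-1}B\big)>\operatorname{Re}\langle\chi,M_u\chi\rangle-\frac\eps2\geq\|\chi\|^2-\eps\geq\mu(B)^2-\eps.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_mean}]
Let $a_u=M_u^*A_{f(u)}\phi$. We again treat the summands of \eqref{eq_four} separately. By the construction in Lemma \ref{lemma_reduction}, every invariant vector lies in $\HH_0$. Since $(F_N)$ is a F\o lner sequence in the group $K^*$, the assertion on $\HH_0$ is von Neumann's theorem. On the other summands we must show that the averages tend to $0$.

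On $\HH_*$ this follows from Lemma \ref{lemma_reduction}(1), because $|F_N\cap b\Rs|/|F_N|\to1$.

On $\HH_s$, expanding the square and using Proposition \ref{prop_singular} gives
$$\Big\|\frac1{|F_N|}\sum_{u\in F_N}a_u\Big\|\leq\Big\|\frac1{|F_N|}\sum_{u\in F_N}\pi_u^{-1}J\phi\Big\|.$$
The right side tends to $0$ by von Neumann's theorem.

On $\HH_a$, put $g_u(x)=x/u+f(u)$, so that $\langle a_u,a_w\rangle=\langle U_{g_ug_w^{-1}}\phi,\phi\rangle$. Given $\eps>0$, let $\{g:g(x_i)=y_i\}$, $1\leq i\leq n$, be the sets provided by Proposition \ref{prop_mixing} for $\psi=\phi$. If $|\langle a_u,a_w\rangle|\geq\eps$, then $uf(u)-y_iu+g_w^{-1}(x_i)=0$ for some $i$. For each $w$ this leaves at most $n(\deg f+1)$ values of $u$. So the squared norm of the average is at most $\eps+n(\deg f+1)\|\phi\|^2/|F_N|$, and $|F_N|\to\infty$.
\end{proof}

\subsection{Proofs of the combinatorial results}
Every countably infinite field $F$ has a double F\o lner sequence \cite[Proposition 2.4]{BM17}. Fix one and let $\bar d$ be the associated upper density, which is subadditive and affinely invariant. The correspondence principle \cite[Theorem 2.8]{BM17} assigns to each $E\subset F$ with $\bar d(E)>0$ a measure preserving action of ${\mathcal A}_F$ and a set $B$ such that $\mu(B)=\bar d(E)$ and
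\begin{equation}\label{eq_correspondence}
\bar d\big((E-v)\cap(E/u)\big)\geq\mu\big(A_v^{-1}B\cap M_u^{-1}B\big)\qquad(v\in F,\ u\in F^*).
\end{equation}
Corollary \ref{cor_intersection} therefore gives the following extension of \cite[Theorem 5.15]{BM18}.

\begin{corollary}
Let $R$ be any infinite subring of a countable field $F$, let $f:\Rs\to R$ be non-degenerate, let $E\subset F$ and let $\eps>0$. Then
$$\big\{u\in\Rs:\bar d\big((E-f(u))\cap(E/u)\big)>\bar d(E)^2-\eps\big\}$$
is multiplicatively central$^*$.
\end{corollary}

For colorings we handle the exceptional translations by the Ramsey argument which shows that the shift graphs of Erd\H os and Hajnal have unbounded chromatic number.

\begin{proof}[Proof of Theorem \ref{thm_coloring}]
Put $X(u,v)=\{x\in K:c(x+v)=c(xu)\}$, and call $u\in\Rs$ \emph{good} if $\bar d(X(u,v))>0$ for every $v\in K$. Suppose that only finitely many $u$ are good.

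Let $E$ be a color class with $\bar d(E)>0$. Apply \eqref{eq_correspondence} and Theorem \ref{thm_khintchine} to the field $K$, with $\eps=\bar d(E)^2$. We obtain a finite set $L$ and a set $S\subset K^*$ of the form \eqref{eq_S}, with $Z$ negligible in $K$, such that $\bar d(X(u,v))>0$ for $u\in S$ and $v\notin L(u)$. Add the good elements to $Z$. Then for every $u\in S\cap R$ there is $(\alpha,\beta)\in L$ with
\begin{equation}\label{eq_bad}
\bar d\big(X(u,\alpha+\beta/u)\big)=0.
\end{equation}

Take a long sequence $(s_i)$ from Lemma \ref{lemma_ratios}, and write $u_{ijk}=(s_k-s_j)/(s_j-s_i)$ for $i<j<k$. The multiplicative orbit of the vector $\chi$ in \eqref{eq_S} is totally bounded. By Ramsey's theorem for pairs, we may pass to a subsequence on which the vectors $M_{s_j-s_i}\chi$, $i<j$, are at mutual distance less than $\eps/2$. Then every $u_{ijk}$ lies in $S\cap R$. By Ramsey's theorem for triples, we may also assume that one pair $(\alpha,\beta)$ satisfies \eqref{eq_bad} for every $u=u_{ijk}$. The resulting sequence $s_1,\dots,s_n$ can be made so long that every coloring of the pairs in $\{1,\dots,n\}$ by the colors of $c$ has a monochromatic triangle.

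For $i<j$ define $g_{ij}\in\AK$ by
$$g_{ij}(t)=\alpha-(\alpha+\beta)\frac{t-s_i}{s_j-s_i}\quad\text{if }\alpha+\beta\neq0,\qquad g_{ij}(t)=\alpha+\frac t{s_j-s_i}\quad\text{otherwise}.$$
In both cases $g_{ij}(t)+\beta=u_{ijk}\big(g_{jk}(t)-\alpha\big)$ for $i<j<k$.

For each $t\in K$ there are $i<j<k$ with $c(g_{ij}(t))=c(g_{jk}(t))$. Put $u=u_{ijk}$, $v=\alpha+\beta/u$ and $x=g_{jk}(t)-v$. Then $xu=g_{ij}(t)$, so $x\in X(u,v)$. Thus $K$ is covered by finitely many affine images of the sets in \eqref{eq_bad}, which contradicts $\bar d(K)=1$.

If $R=\Z$, the first application of Ramsey's theorem can also make all differences $s_j-s_i$, $i<j$, have the same sign. The argument then involves only positive $u$.
\end{proof}

\section{Triple intersections and configurations $\{x+y,xy\}$ in $\N$}\label{sec_examples}
Kousek \cite[Theorem 1.16]{Kousek} proved triple recurrence for actions of the affine group of a countable field in which the translations act ergodically. Part (1) below shows that it can fail without that assumption. Part (2) shows that the exceptional sets $L(u)$ in Theorem \ref{thm_khintchine} are needed. Both actions can be restricted to $\AR$.

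\begin{theorem}\label{thm_triple}
Let $K$ be an infinite field. Each of the following holds for some measure preserving action of $\AK$ and some set $B$ of positive measure.
\begin{enumerate}
\item $B\cap A_u^{-1}B\cap M_u^{-1}B=\emptyset$ for every $u\in K^*$.
\item $A_v^{-1}B\cap M_u^{-1}B=\emptyset$ for every $u\in K^*$ and $v\in\{1,1/u\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $d\in\Z$. For $g(x)=ax+b$ and $(\xi,\eta)\in\widehat K^2$, put
$$T_g(\xi,\eta)=\big(a^d\xi,\ a^{d+1}\eta+ba^d\xi\big).$$
One checks that $T_gT_h=T_{gh}$. The maps $T_g$ are continuous automorphisms, so they preserve Haar measure. Writing $\|\cdot\|$ for the distance to $0$ in $\mathbb R/\Z$, let
$$B=\big\{(\xi,\eta):\|\xi(1)\|\geq\tfrac14,\ \|\eta(1)\|<\tfrac18\big\}.$$
This set has positive measure, since $\xi(1)$ and $\eta(1)$ are independent and uniformly distributed on a non-trivial closed subgroup of $\mathbb R/\Z$.

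For (1), take $d=1$. If $(\xi,\eta)$ and $(\xi,\eta+u\xi)$ lie in $B$, then $\|\xi(u)\|<1/4$, so $(u\xi,u^2\eta)\notin B$.

For (2), take $d=-1$. If $(\xi,\eta+v\xi)$ and $(u^{-1}\xi,\eta)$ lie in $B$, then $\|\xi(v)\|<1/4$, whereas $\|\xi(1)\|\geq1/4$ and $\|\xi(1/u)\|\geq1/4$.
\end{proof}

We turn to subsets of $\N$. Conjecture 6.4 of \cite{BM18} predicts pairs $\{x+y,xy\}$ in every set of positive lower density which is additively and multiplicatively piecewise syndetic. Conjecture 6.5 predicts them in every $DC$ set. One example refutes both. It is built from widely separated blocks, as in \cite[Theorem 6.2]{BM18}, with a divisibility obstruction inside each block; compare \cite[Example 1.8]{Richter}.

\begin{theorem}\label{thm_DC}
There is a $DC$ set $E\subset\N$ which is additively piecewise syndetic, is multiplicatively thick, has natural density $1/2$, and contains no pair $\{x+y,xy\}$ with $x,y\in\N$.
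\end{theorem}
\begin{proof}
Let $(n_j)$ be a sequence in $\N$ taking every value infinitely often, and put
$$D_j=\big\{20n_j^2\,m(T_j+i):1\leq m\leq n_j,\ 1\leq i\leq j\big\},\qquad D=\bigcup_jD_j.$$
Choose the integers $T_j$ recursively so that $T_j\geq2^jjn_j$, so that $T_j>(\max D_{j-1})^2$ for $j>1$, and so that there are at most $\sqrt{T_j}/j$ pairs $(x,y)\in\N^2$ with $xy\in D_1\cup\dots\cup D_j$. The last requirement can be met because an integer $t$ has $O(t^{1/4})$ divisors.

First we show that $D$ contains no pair. Suppose that $s=x+y$ and $t=xy$ lie in $D$, with $y\leq x$. Since $s-1\leq t\leq s^2$, they lie in the same block $D_j$. Hence $y\leq2t/s\leq4n_j$. But $y^2=ys-t$ is a positive multiple of $20n_j^2$, which is impossible.

Next let $C_n=\{z\in\Z^*:m|z|\in D\text{ for }1\leq m\leq n\}$. These sets decrease, and $C_n$ contains $20n^2\Theta_n$ for an additively thick set $\Theta_n\subset\N$. In particular, $D$ is additively piecewise syndetic and multiplicatively thick. Thick sets belong to additive minimal idempotents, and $\overline{\AMI}\subset\beta\Z$ is invariant under multiplication by $\Z^*$ \cite[Lemma 3.8]{BM18}. By compactness, the closed set
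$$Y=\big\{p\in\overline{\AMI}:C_n\in p\text{ for all }n\big\}$$
is therefore non-empty. It is invariant under multiplication by $\Z^*$, because $uC_{|u|n}\subset C_n$. Hence it contains some $p\in\MMI$, and then $p\in\D$. Since the sign is a homomorphism to a finite group and $p$ is idempotent, $\N\in p$. So $D=C_1\cap\N\in p$, and $D$ is $DC$.

Now put $\Sigma=\{x+y:xy\in D\}$ and $\Sigma'=\{xy:x+y\in D\}$, where $x,y\in\N$. Both have density $0$. Indeed, $xy\in D_j$ forces $x+y>\sqrt{T_j}$. So for $\sqrt{T_j}\leq N<\sqrt{T_{j+1}}$ we have $|\Sigma\cap[1,N]|\leq N/j$. Each $s\in D$ contributes finitely many elements to $\Sigma'$, of which at most $2N/s$ lie in $[1,N]$, and $\sum_{s\in D}1/s<\infty$.

Let $E$ consist of $D$ and the odd natural numbers outside $\Sigma\cup\Sigma'$. As $D$ has density $0$, the set $E$ has density $1/2$, and it inherits the largeness properties of $D$. Suppose that $x+y$ and $xy$ lie in $E$. They cannot both be odd, and they cannot both lie in $D$. So one lies in $D$ and the other is an odd element of $\Sigma\cup\Sigma'$, contrary to the definition of $E$.
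\end{proof}

The value $1/2$ cannot be increased, since a set of larger density contains a pair $\{x+1,x\cdot1\}$.

Our proof of Theorem \ref{thm_coloring} uses an affinely invariant density, so it produces $x$ in $\Q$ rather than in $\N$. We leave the following question open.

\begin{question}
For which functions $f:\N\to\N$ does every finite coloring of $\N$ admit infinitely many monochromatic pairs $\{x+f(y),xy\}$ with $x+f(y)\neq xy$?
\end{question}

\end{document}
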